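\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bZ{\mathbb{Z}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\cO{\mathcal{O}}
\def\Mod{\mathrm{Mod}}
\def\Aut{\mathrm{Aut}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\PD{\mathrm{PD}}
\def\std{\mathrm{std}}

\begin{document}

\title{Symplectic fillings of mapping tori that bound no singular fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eliashberg filled every $3$-dimensional symplectic mapping torus by a Lefschetz fibration. We show that this fails in every odd dimension at least five, even if arbitrary complex analytic singular fibres are allowed. The examples have integral symplectic class, and the obstruction is a cuspidal cohomology class of a Bianchi group. We show further that the examples are nevertheless symplectically fillable, and hence are singular loci of closed $b$-symplectic manifolds. The fillings come from a necessary and sufficient condition for a contact $3$-manifold to have a symplectic cap over which a given homomorphism to a finitely generated perfect group extends. Whether every symplectic mapping torus is fillable remains open.
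\end{abstract}

\maketitle

\section{Introduction}

A \emph{symplectic mapping torus} is a closed manifold $Z$ fibred over the circle, together with a closed $2$-form $\eta$ that is symplectic on the fibres. Eliashberg \cite{El04}, building on work of Akbulut and Ozbagci \cite{AO2}, proved that in dimension three every such manifold bounds a symplectic Lefschetz fibration. This is the second of the two steps by which he embedded weak symplectic fillings in closed symplectic $4$-manifolds.

The same problem in higher dimensions has arisen in two places. Frejlich, Mart\'inez Torres and Miranda \cite{FMM} asked which cosymplectic manifolds occur as singular loci of closed $b$-symplectic manifolds, and reduced this to the existence of symplectic fillings (see also \cite{Cav,GMP}). In contact topology, the first step of Eliashberg's argument was extended to all dimensions in \cite{DGZ}, and Acu, Etnyre and Ozbagci \cite[Question 5.1]{AEO} asked for the second. Both papers thus lead to:

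\begin{question}\label{Q:fill}
Is every symplectic mapping torus the boundary of a compact symplectic manifold?
\end{question}

The positive results of \cite{FMM,AEO} concern monodromies built from Dehn twists. The natural way to go further is to keep Eliashberg's picture of a fibration over a surface, and to admit more general singular fibres, as in algebraic geometry. The purpose of this paper is to show that this cannot answer Question~\ref{Q:fill}, and to construct fillings in cases where it fails. We do not settle Question~\ref{Q:fill} itself.

Call a filling \emph{fibred} if the projection $Z\to S^1$ extends to a map from the filling to a surface, with finitely many singular fibres and with arbitrary complex analytic singularities (Definition~\ref{D:fibred}). Let $\Sigma_g$ denote the closed oriented surface of genus $g$. For each $n\ge2$ we construct a symplectic mapping torus, with $[\eta]$ integral and with fibre
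\begin{equation}\label{E:fibre}
F=\Sigma_2\times\Sigma_3\times\CP^{n-2},
\end{equation}
which has no fibred filling. Neither does any of its cyclic covers. The reason is that the class of $\eta$ makes $H_1(\Sigma_2;\bZ)$ a module over $\bZ[\sqrt{-10}]$. The monodromy group of a fibred filling therefore maps to the Bianchi group $\SL_2(\bZ[\sqrt{-10}])$, and this group has a non-zero homomorphism to $\bZ$ that kills the monodromy of every singular fibre. The use of cohomology classes to encode an endomorphism goes back to Voisin \cite{Voisin}.

We then prove that the same mapping tori are fillable (Theorem~\ref{T:main}). For $n=2$ the filling is a surface bundle over a symplectic $4$-manifold $V$. The boundary of $V$ is a prescribed mapping torus $Y$, and a prescribed homomorphism $\rho$ from $\pi_1Y$ to a group $G$ has to extend over $V$. We show that for $G$ finitely generated and perfect, the only obstruction to finding $V$ is the obvious one:
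\begin{equation}\label{E:obstruction}
\rho_*[Y]\in H_3(G;\bZ).
\end{equation}
The same holds for symplectic caps of contact $3$-manifolds (Theorem~\ref{T:cap}). The proof combines Eliashberg's construction with two earlier ideas. One is to compare contact manifolds by passing through overtwisted ones \cite{EH,CE,Laz}. The other is that homomorphisms from surface groups to $G$ are governed by bordism after trivial handles are added \cite{DT}.

In Section~\ref{S:tori} we define fibred fillings and describe the obstruction. In Section~\ref{S:caps} we construct caps and fillings over which a homomorphism extends. In Section~\ref{S:higher} we use them to fill mapping tori of products of surfaces, and we prove the main theorem. The Appendix contains the form of the monodromy theorem that we need.

\section{Symplectic mapping tori}\label{S:tori}

In this section we fix conventions and give a criterion that rules out fibred fillings.

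\subsection{Fillings}

\begin{definition}
A \emph{symplectic mapping torus} $(Z,p,\eta)$ consists of a closed manifold $Z^{2n+1}$, a fibre bundle $p\colon Z\to\bR/\bZ$ with connected fibre $F$, and a closed $2$-form $\eta$ that is symplectic on each fibre. We orient $Z$ by $p^*dt\wedge\eta^n$. A \emph{filling} is a compact connected symplectic manifold $(W,\Omega)$ with $\partial W=Z$ as oriented manifolds and $\Omega|_Z=\eta$.
\end{definition}

The return map of the line field $\ker\eta$ is a symplectomorphism $\varphi$ of $F$, the \emph{monodromy}. Replacing $p$ by $-p$ reverses the orientation and inverts $\varphi$. If $Z$ has a filling, then the double of the filling is a closed orientable $b$-symplectic manifold whose singular locus is the Poisson manifold $Z$ \cite{FMM,Cav}.

Two symplectic manifolds can be glued along boundary components by any orientation reversing diffeomorphism that matches the restrictions of the symplectic forms \cite[Section 3]{El04}. We will use this without comment, together with the following form of Thurston's construction.

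\begin{lemma}[cf. \cite{Th}]\label{L:thurston}
Let $\pi\colon E\to X$ be a bundle of closed connected oriented surfaces over a compact manifold, and let $a\in H^2(E;\bR)$ be positive on the fibres.
\begin{enumerate}
\item The class $a$ is represented by a form $\sigma$ that is positive on the fibres. If such a representative $\sigma_\partial$ is given over $\partial X$, one can arrange that $\sigma$ restricts to it.
\item If $\omega$ is a symplectic form on $X$, then $\sigma+K\pi^*\omega$ is symplectic for all large $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the relative statement needs comment. Let $\sigma_0$ be any representative that is positive on the fibres. Pull it back by a bundle map that is homotopic to the identity and collapses a collar onto the boundary. We may then assume that, on a collar with coordinate $s\ge0$, the form $\sigma_0$ is pulled back from the boundary. Write $\sigma_\partial=\sigma_0|_{\partial E}+d\lambda$ and set $\sigma=\sigma_0+d(\kappa(s)\lambda)$, where $0\le\kappa\le1$ is a cut-off function with $\kappa(0)=1$. On each fibre $\sigma$ is a convex combination of positive forms.
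\end{proof}

\subsection{Fibred fillings}

\begin{definition}\label{D:fibred}
A filling $W$ of $(Z,p,\eta)$ is \emph{fibred} if there are a compact connected Riemann surface $B$ with $\partial B=\bR/\bZ$ and a smooth map $f\colon W\to B$ such that:
\begin{enumerate}
\item $f^{-1}(\partial B)=Z$ and $f|_Z=p$;
\item $f$ has finitely many critical values, all in the interior of $B$;
\item every critical point has a neighbourhood with a complex structure for which $f$ is holomorphic.
\end{enumerate}
\end{definition}

We do not ask that these local complex structures agree with each other, or that they be compatible with $\Omega$ or with the orientation. The definition covers surface-based bundles, Lefschetz and Lefschetz--Bott fibrations, their achiral versions, and all degenerations of complex manifolds with smooth total space.

An automorphism of $H^\bullet(F;\bZ)$ is \emph{quasi-unipotent} if all its complex eigenvalues are roots of unity. The following is proved in the Appendix.

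\begin{lemma}\label{L:monodromy}
In a fibred filling, the monodromy around each critical value acts quasi-unipotently on $H^\bullet(F;\bZ)$.
\end{lemma}

For $c\in H^2(F;\bR)$, let $\Aut(F,c)$ be the group of graded ring automorphisms of $H^\bullet(F;\bZ)$ that fix $c$.

\begin{lemma}\label{L:obstruction}
Let $c=[\eta|_F]$. Suppose that a homomorphism $\chi\colon\Aut(F,c)\to\bZ$ vanishes on all quasi-unipotent elements, and that $\chi(\varphi^*)\ne0$. Then $(Z,p,\eta)$ has no fibred filling.
\end{lemma}

\begin{proof}
Suppose $f\colon W\to B$ is one, and let $B^\circ$ be the set of regular values. Over $B^\circ$ the map $f$ is a fibre bundle. Since $c$ is the restriction of $[\Omega]$, the action of $\pi_1B^\circ$ on the cohomology of the fibre takes values in $\Aut(F,c)$. The boundary loop is a product of commutators and of loops around critical values. The homomorphism $\chi$ kills the former, and by Lemma~\ref{L:monodromy} also the latter. Hence $\chi(\varphi^*)=0$.
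\end{proof}

\begin{remark}
It is much easier to rule out Lefschetz fibrations alone. Take $F=T^2\times S^2$ with a product form, and let $\varphi$ be the linear Dehn twist on $T^2$ times the identity. Twists in $2$-spheres act trivially on $H^1(F)$, and $\varphi^*$ is not in the commutator subgroup of $\SL_2(\bZ)$. So there is no Lefschetz filling. But the product of $S^2$ with a nodal elliptic fibration is a fibred filling. This is why we allow all analytic singularities.
\end{remark}

\section{Symplectic caps over a classifying space}\label{S:caps}

Throughout this section $G$ is a finitely generated perfect group.

\subsection{Manifolds over $G$}

A \emph{manifold over $G$} is a connected manifold $M$ with a homotopy class of maps to $BG$, or equivalently with a homomorphism $\rho\colon\pi_1M\to G$ up to conjugation. A loop is \emph{$G$-trivial} if $\rho$ kills it. The map to $BG$ extends over a $1$-handle, and we may prescribe its value on the new generator. It extends over a $2$-handle exactly when the attaching circle is $G$-trivial.

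We record three elementary facts about closed oriented $3$-manifolds over $G$.
\begin{enumerate}
\item[(F1)] The map to $BG$ is determined by its restriction to the complement of any link. In particular, if $\rho$ is onto, it remains onto after surgery on a $G$-trivial knot.
\item[(F2)] If $\rho$ is onto, then every class in $H_1(M;\bZ)$ is represented by a $G$-trivial knot. Indeed, the cokernel of $\ker\rho\to H_1(M;\bZ)$ is the abelianization of $G$.
\item[(F3)] $M$ bounds a compact oriented $4$-manifold over $G$ if and only if $\rho_*[M]=0$ in $H_3(G;\bZ)$, since $\Omega_3^{SO}(BG)=H_3(G;\bZ)$.
\end{enumerate}

\begin{theorem}\label{T:cap}
Let $(M,\xi)$ be a closed connected contact $3$-manifold, let $\omega$ be a closed $2$-form with $\omega|_\xi>0$, and let $\rho\colon\pi_1M\to G$ be a homomorphism. The following are equivalent:
\begin{enumerate}
\item $\rho_*[M]=0$ in $H_3(G;\bZ)$;
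\item there is a compact connected symplectic manifold $(C,\Omega)$ with $\partial C=-M$ and $\Omega|_M=\omega$, such that $\rho$ extends to $\pi_1C$.
\end{enumerate}
\end{theorem}

Clearly (2) implies (1). The converse is proved in Section~\ref{SS:proofcap}, after two lemmas.

\subsection{Contact surgery along $G$-trivial knots}

We use the following standard results; a general reference is \cite{Geiges}.
\begin{enumerate}
\item[(C1)] Contact $(\pm1)$-surgery on a Legendrian knot is cancelled by contact $(\mp1)$-surgery on its Legendrian push-off. Every contact structure on $S^3$ is obtained from the standard one by contact $(\pm1)$-surgeries \cite{DG}.
\item[(C2)] A Lutz twist along a transverse push-off of a Legendrian knot $K$ is the result of contact $(+1)$-surgery on two Legendrian knots parallel to $K$ \cite{DGS}. It changes the homotopy class of the plane field over the $2$-skeleton by $\pm\PD[K]$.
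\item[(C3)] Every homotopy class of oriented plane fields contains an overtwisted contact structure, unique up to isotopy \cite{El89}. In an overtwisted manifold, every knot has Legendrian representatives with every contact framing.
\end{enumerate}

\begin{lemma}\label{L:surgery}
Let $M$ be a closed oriented $3$-manifold over $G$ with $\rho$ onto, and let $M'$ be obtained from it by integral surgeries on $G$-trivial knots. Let $\xi,\xi'$ be any positive contact structures on $M,M'$. Then $(M,\xi)$ is obtained from $(M',\xi')$, as a contact manifold over $G$, by contact $(\pm1)$-surgery on a Legendrian link whose components are $G$-trivial.
\end{lemma}

\begin{proof}
Call two contact manifolds over $G$ equivalent if they are related by a sequence of contact $(\pm1)$-surgeries on $G$-trivial Legendrian knots. This relation is symmetric by (C1). The identifications in (C1) and (C2) are the identity outside a solid torus, so by (F1) they respect the maps to $BG$.

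We claim that any two positive contact structures on $M$ are equivalent. By (F2) and (C2), after replacing one of them by an equivalent structure, they are homotopic over the $2$-skeleton. After connected sums with suitable overtwisted spheres, they are overtwisted and homotopic, hence isotopic by (C3). By (C1), these connected sums are realized by surgeries inside a Darboux ball. This proves the claim.

Now consider one integral surgery on a $G$-trivial knot. By the claim we may take the contact structure to be overtwisted, and then by (C3) the surgery is realized by a contact $(-1)$-surgery. By (F1) the homomorphism is still onto, so the claim applies to the new manifold. By induction $(M,\xi)$ and $(M',\xi')$ are equivalent.

Finally, in a sequence of surgeries starting from $M'$, each Legendrian knot can be moved off the earlier surgery tori. The sequence is therefore surgery on a single link in $M'$. Its components are $G$-trivial, because the trace of the surgeries is a manifold over $G$.
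\end{proof}

\subsection{Twists along $G$-trivial curves}

Let $\widehat P$ be a closed oriented surface over $G$, and let $D\subset\widehat P$ be a disc containing the base point. Let $\mathcal D$ be the group of diffeomorphisms $u$ that are the identity on $D$ and satisfy $\rho\circ u_*=\rho$.

\begin{lemma}\label{L:commutator}
Let $T\subset\widehat P\setminus D$ be a subsurface of genus three with connected boundary, on which $\rho$ is trivial. Let $\gamma$ be a $G$-trivial simple closed curve disjoint from $T\cup D$. Then the Dehn twist $\tau_\gamma$ is isotopic, relative to $D$, to a product of commutators in $\mathcal D$.
\end{lemma}

\begin{proof}
Join $T$ to $\gamma$ by an embedded arc in $\widehat P\setminus D$ that meets them only at its endpoints. Let $N$ be a regular neighbourhood of the union of $T$, $\gamma$ and the arc. Then $\rho$ is trivial on $\pi_1N$, so the map $\widehat P\to BG$ is homotopic, relative to $D$, to a map that is constant on $N$. Hence every diffeomorphism supported in $N$ lies in $\mathcal D$. The surface $N$ has genus three, so its mapping class group relative to the boundary is perfect \cite{Kork}. This group contains $\tau_\gamma$.
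\end{proof}

\subsection{Proof of Theorem \ref{T:cap}}\label{SS:proofcap}

Assume (1). Start with a thin collar $(M\times[0,\epsilon],\,\omega+d(s\alpha))$, where $\alpha$ is a contact form for $\xi$. Its upper boundary is weakly convex. Weinstein $1$- and $2$-handles can be attached to a weakly convex boundary, and they preserve both weak and strong convexity \cite[Chapter 6]{Geiges}. We build $C$ upwards, extending the map to $BG$ at each stage.

\smallskip
\noindent\emph{Step 1: a strongly convex boundary.}
Attach $1$-handles so that $\rho$ becomes onto. If the new boundary has $b_1>0$, then by (F2) it contains a $G$-trivial Legendrian knot of infinite order in homology. Attaching a $2$-handle along this knot lowers $b_1$ by one. Repeating this, we reach a rational homology sphere $M_1$. The symplectic form is exact near $M_1$, so after attaching a collar we may assume that $M_1$ is strongly convex \cite[Section 4]{El04}.

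\smallskip
\noindent\emph{Step 2: a Stein filling over $G$.}
The manifold $M_1$ is bordant to $M$ over $G$. By (F3), $-M_1$ bounds a connected $4$-manifold $X_0$ over $G$. Choose a handle decomposition of $X_0$ relative to $M_1$ with no $0$-handle and one $4$-handle. Let $M_2$ be the level above the $1$-handles, and $M_3\cong\#^k(S^1\times S^2)$ the level above the $2$-handles. The attaching circles of the $2$-handles are $G$-trivial.

Attach the same $1$-handles to our cobordism, as Weinstein handles. The boundary is now $M_2$, with some contact structure $\xi_2$. By Lemma~\ref{L:surgery}, $(M_2,\xi_2)$ is obtained from $(M_3,\xi_\std)$ by $(+1)$-surgery on a link $\mathbb L_+$ and $(-1)$-surgery on a link $\mathbb L_-$, all of whose components are $G$-trivial. Attach Weinstein $2$-handles along the push-offs of the components of $\mathbb L_+$. By (C1), the new boundary $M_4$ is the contact boundary of the Stein domain
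\[
X=\natural^k(S^1\times D^3)\cup(\text{$2$-handles along }\mathbb L_-).
\]
The map $M_4\to BG$ extends over $X$, because $\pi_1M_3=\pi_1(\natural^k(S^1\times D^3))$ and $\mathbb L_-$ is $G$-trivial.

\smallskip
\noindent\emph{Step 3: an open book with $G$-trivial binding.}
The domain $X$ has a Lefschetz fibration over the disc whose boundary open book supports the contact structure of $M_4$ \cite{LP,AO1,Pla}. Let $P$ be the page and $\gamma_1,\dots,\gamma_m\subset P$ the vanishing cycles. They bound discs in $X$, so they are $G$-trivial. The monodromy is $\phi=\tau_{\gamma_1}\cdots\tau_{\gamma_m}$.

Let $\widehat P$ be the connected sum of the double of $P$ with $\Sigma_3$, formed away from the first copy of $P$. Extend the map $P\to BG$ to $\widehat P$ by collapsing the summand $\Sigma_3$ and folding the double. In that summand choose a disc $D$ and a disjoint subsurface $T$ as in Lemma~\ref{L:commutator}. Set $P'=\widehat P\setminus\operatorname{int}D$.

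The surface $P'$ is obtained from $P$ by adding $1$-handles. Attach the corresponding Weinstein $1$-handles to our cobordism, and map them to $BG$ as prescribed by $P'$. The new boundary $M_5$ is supported by the open book $(P',\phi)$. Its map to $BG$ extends over the Lefschetz fibration with fibre $P'$ and vanishing cycles $\gamma_i$. The binding $\partial P'$ bounds $D$ in $\widehat P$, so it is $G$-trivial. Its meridian bounds a disc in the Lefschetz fibration, so it is $G$-trivial too. Since $M_5$ is strongly convex, the symplectic form is exact on $M_5$.

\smallskip
\noindent\emph{Step 4: a surface bundle over the circle.}
We apply \cite[Theorem 1.1]{El04}. It states that the trace of page-framed surgery on the binding has a symplectic form which restricts to the given form on $M_5$, and to a form $\omega_6$ positive on the fibres of the other boundary component $M_6$. Here $M_6$ is the mapping torus of $\phi$ acting on $\widehat P$. The map to $BG$ extends over the trace, since the binding is $G$-trivial.

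Let $S\subset M_6$ be the section given by the base point in $D$. It is freely homotopic to the meridian of the binding, hence is $G$-trivial. Inside the trace, $M_6\setminus S$ can be homotoped into $M_5$. So $\omega_6$ is exact on $M_6\setminus S$, and the exact sequence of the pair $(M_6,M_6\setminus S)$ gives
\begin{equation}\label{E:class}
[\omega_6]=A\cdot\PD[S],
\end{equation}
where $A>0$ is the area of a fibre.

\smallskip
\noindent\emph{Step 5: closing up.}
By Lemma~\ref{L:commutator}, $\phi^{\pm1}$ is isotopic relative to $D$ to a product of commutators in $\mathcal D$. Hence there is a bundle $E\to B$ with fibre $\widehat P$ and monodromy in $\mathcal D$, over an oriented surface with one boundary circle, such that $\partial E=-M_6$. The base point gives a section $S_B$ with boundary $S$. By the definition of $\mathcal D$, the homomorphism $\pi_1\widehat P\to G$ extends to
\[
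\pi_1E=\pi_1\widehat P\rtimes\pi_1B\longrightarrow G
\]
by sending $\pi_1B$ to the identity. On $\pi_1M_6$ this agrees with the homomorphism of Step 4, because $S$ is $G$-trivial.

By \eqref{E:class}, the class $A\cdot\PD[S_B]\in H^2(E;\bR)$ extends $[\omega_6]$. Lemma~\ref{L:thurston} gives a symplectic form on $E$ that restricts to $\omega_6$; note that an area form on $B$ restricts to zero on $\partial B$. Gluing $E$ to our cobordism gives $C$. \qed

\subsection{Consequences}

\begin{corollary}\label{C:fill3}
Let $(Y,p,\eta)$ be a $3$-dimensional symplectic mapping torus with fibre of positive genus, and let $\rho\colon\pi_1Y\to G$ be a homomorphism. Then $Y$ has a filling over which $\rho$ extends if and only if the class \eqref{E:obstruction} vanishes.
\end{corollary}

\begin{proof}
By Eliashberg and Thurston \cite{ET}, the tangent planes to the fibres can be $C^0$-approximated by a contact structure $\xi$ that is positive on $-Y$. Orient $\xi$ like the fibres, so that $\eta|_\xi>0$. Apply Theorem~\ref{T:cap} to $M=-Y$ and $\omega=\eta$.
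\end{proof}

\begin{remark}
Every finitely generated group embeds in a finitely generated acyclic group \cite{BDH}. So in Theorem~\ref{T:cap} one can always find a cap $C$ for which $\pi_1M\to\pi_1C$ is injective.
\end{remark}

\section{The higher dimensional case: fillings that are not fibred}\label{S:higher}

In this section we fill a class of mapping tori of products of surfaces. We then find members of this class to which Lemma~\ref{L:obstruction} applies.

\subsection{A vanishing lemma}

Fix $g\ge3$. The mapping class group $\Mod_g$ acts on $H=H^1(\Sigma_g;\bZ)$ by $\psi\mapsto(\psi^*)^{-1}$, and this maps $\Mod_g$ onto $\Sp(H)$ \cite{FM}. Set
\[
G=H\rtimes\Mod_g .
\]
This group is finitely generated. It is perfect, because $\Mod_g$ is perfect and the coinvariants of $H$ vanish.

\begin{lemma}\label{L:vanish}
Let $\psi\in\Mod_g$, and let $G_0=H\rtimes_\psi\bZ$. The natural map $H_3(G_0;\bQ)\to H_3(G;\bQ)$ is zero.
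\end{lemma}

\begin{proof}
Let $s$ be the endomorphism $(v,u)\mapsto(2v,u)$ of $G$ or of $G_0$. In the Lyndon--Hochschild--Serre spectral sequence of either group, $s$ acts on $E^2_{i,j}$ by $2^j$. For $G_0$ only $i\le1$ occurs, so $(s-4)(s-8)=0$ on $H_3(G_0;\bQ)$.

For $G$ we have $E^2_{i,j}=H_i(\Mod_g;\Lambda^jH_\bQ)$. The term $E^2_{0,3}$ vanishes, since $-1\in\Sp(H)$ acts on $\Lambda^3H_\bQ$ by $-1$. Hain \cite[Section 5]{Hain} showed, using Johnson's computation of the abelianized Torelli group, that for $g\ge3$ and an irreducible rational representation $U$ of the symplectic group, $H^1(\Mod_g;U)=0$ unless $U\cong\Lambda^3H_\bQ/H_\bQ$. This representation does not occur in $\Lambda^2H_\bQ$, so $E^2_{1,2}=0$ by duality. Hence $(s-1)(s-2)=0$ on $H_3(G;\bQ)$. The two polynomials are coprime and the map commutes with $s$, so the map is zero.
\end{proof}

\subsection{Mapping tori of products of surfaces}

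On $\Sigma_h\times\Sigma_g$, let $x$ and $y$ be the pullbacks of the positive generators of $H^2(\Sigma_h;\bZ)$ and $H^2(\Sigma_g;\bZ)$. A class $Q\in H^1(\Sigma_h;\bZ)\otimes H$ is the same thing as a homomorphism $q\colon H_1(\Sigma_h;\bZ)\to H$. It is invariant under a product diffeomorphism $\psi_1\times\psi_2$ if and only if
\begin{equation}\label{E:equivariant}
q\circ\psi_{1*}=(\psi_2^*)^{-1}\circ q .
\end{equation}

\begin{theorem}\label{T:product}
Let $h\ge1$ and $g\ge3$. Let $\psi_1,\psi_2$ be orientation preserving diffeomorphisms of $\Sigma_h,\Sigma_g$, and let $Q$ satisfy \eqref{E:equivariant}. Then there is $k\ge1$ with the following property. For every sufficiently large integer $N$, the mapping torus $Z$ of $(\psi_1\times\psi_2)^k$ carries a closed $2$-form $\eta$ such that:
\begin{enumerate}
\item $\eta$ is symplectic on the fibres, and $[\eta]$ is rational;
\item $[\eta]$ restricts to $Nx+y+Q$ on the fibre;
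\item $(Z,p,\eta)$ has a filling.
\end{enumerate}
\end{theorem}

\begin{proof}
After an isotopy, $\psi_1$ fixes a base point. Its mapping torus has fundamental group $\pi_1\Sigma_h\rtimes\langle t\rangle$, where $t$ acts by $\psi_{1*}$. By \eqref{E:equivariant}, the formulas
\[
\rho(\gamma)=(q[\gamma],1),\qquad \rho(t)=(0,\psi_2)
\]
define a homomorphism to $G$. It factors through $H\rtimes_{\psi_2}\bZ$, so by Lemma~\ref{L:vanish} the image of the fundamental class has finite order $k$. Let $Y$ be the mapping torus of $\psi_1^k$. This is a $k$-fold cover, so the restriction of $\rho$ to $\pi_1Y$ satisfies $\rho_*[Y]=0$.

By Lemma~\ref{L:thurston}, $Y$ has a closed $2$-form $\eta_Y$ that is positive on the fibres and is Poincar\'e dual to a section. By Corollary~\ref{C:fill3}, there is a filling $(V,\Omega_V)$ of $(Y,\eta_Y)$ and an extension
\[
(b,\mu)\colon\pi_1V\longrightarrow H\rtimes\Mod_g
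\]
of $\rho$. Oriented $\Sigma_g$-bundles are classified by their monodromy \cite{EE}. So $\mu$ defines a bundle $\pi\colon W\to V$, and its restriction to $Y$ is the bundle $Z\to Y$. The cocycle $b$ defines a class $[b]\in H^1(V;\mathcal H)$, where $\mathcal H$ is the local system formed by the first rational cohomology of the fibres. On a fibre $\Sigma_h\subset Y$ the local system is trivial, and $[b]$ restricts to $q$.

Let $e$ be the Euler class of the vertical tangent bundle of $W$. Since $\pi_!(e\cup\pi^*z)=(2-2g)z$, the map $\pi^*$ is injective on rational cohomology. Hence, in the Leray spectral sequence, the differential $H^1(V;\mathcal H)\to H^3(V;\bQ)$ vanishes, and $[b]$ lifts to a class $\tilde b\in H^2(W;\bQ)$ that is zero on the fibres of $\pi$. By naturality, and after changing the sign of $\tilde b$ if necessary, $\tilde b$ restricts to $Q+\lambda x$ on $\Sigma_h\times\Sigma_g$, for some $\lambda\in\bQ$.

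The class $a=e/(2-2g)+\tilde b$ is positive on the fibres of $\pi$. Choose a representative $\sigma$ as in Lemma~\ref{L:thurston}, and set
\[
\Omega=\sigma+(N-\lambda)\,\pi^*\Omega_V,\qquad \eta=\Omega|_Z .
\]
For large $N$ the form $\Omega$ is symplectic. By the same lemma and compactness, for large $N$ it is also symplectic on every fibre of $p\colon Z\to\bR/\bZ$. Both orientations of $Z$ are given by the orientation of $Y$ together with that of $\Sigma_g$, so they agree. Finally $[\eta]=a|_Z+(N-\lambda)\pi^*[\eta_Y]$ is rational, and restricts to $Nx+y+Q$ on the fibre.
\end{proof}

\subsection{A Bianchi group}

Let $\delta=\sqrt{-10}$, $\cO=\bZ[\delta]$ and $\Gamma=\SL_2(\cO)$. For the ring of integers $\cO_d$ of $\bQ(\sqrt{-d})$, the cuspidal part of $H^1(\mathrm{PSL}_2(\cO_d);\bQ)$ is the kernel of restriction to the cusp subgroups. It vanishes only for
\[
d\in\{1,2,3,5,6,7,11,15,19,23,31,39,47,71\};
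\]
see \cite{Vog}, which completes work going back to Zimmert \cite{Zim}. The group $\Gamma$ is finitely generated, and each of its unipotent elements fixes a cusp. We may therefore fix a non-zero homomorphism
\[
\chi_0\colon\Gamma\to\bZ
\]
that vanishes on all unipotent elements.

On the lattice $L=\cO^2$ define integer valued alternating forms $\alpha,\beta$ by
\[
\det(v,w)=\alpha(v,w)+\delta\,\beta(v,w).
\]
Consider the $\bZ$-basis $e_1,e_2,\delta e_1,\delta e_2$. Up to antisymmetry, the non-zero values on this basis are
\[
\alpha(e_1,e_2)=1,\quad\alpha(\delta e_1,\delta e_2)=-10,\quad
\beta(e_1,\delta e_2)=\beta(\delta e_1,e_2)=1 .
\]
Thus $\beta$ is unimodular. We identify $(L,\beta)$ with $H_1(\Sigma_2;\bZ)$ and its intersection form. Let $a_1,b_1,\dots,a_3,b_3$ be a symplectic basis of $H=H^1(\Sigma_3;\bZ)$, and define $q\colon L\to H$ by
\begin{equation}\label{E:q}
q(e_1)=a_1,\quad q(e_2)=b_1,\quad q(\delta e_1)=a_2,\quad q(\delta e_2)=-10\,b_2 .
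\end{equation}
Then $q$ pulls back the cup product form of $H$ to $\alpha$. Let $Q\in H^2(\Sigma_2\times\Sigma_3;\bZ)$ be the corresponding class.

Let $F$ be as in \eqref{E:fibre}, put $m=n-2$, and let $u$ be the hyperplane class of $\CP^m$ (so $u=0$ if $m=0$). For $N>0$ set
\[
c=Nx+y+Q+u\in H^2(F;\bZ).
\]

\begin{lemma}\label{L:stabilizer}
Every element of $\Aut(F,c)$ preserves the subgroup $H^1(\Sigma_2;\bZ)$ of $H^1(F;\bZ)$. The contragredient action on $L$ defines a homomorphism $r\colon\Aut(F,c)\to\Gamma$, and $\chi=\chi_0\circ r$ vanishes on all quasi-unipotent elements.
\end{lemma}

\begin{proof}
Write $H^1(F;\bQ)=U_1\oplus U_2$, corresponding to the two surfaces, and let $\Phi\in\Aut(F,c)$. Let $v=v_1+v_2$ with $v_1,v_2\ne0$, and suppose $v\cup w=0$. The component of this equation in $U_1\otimes U_2$ reads $v_1\otimes w_2=w_1\otimes v_2$, so $w$ is a multiple of $v$. On the other hand, every element of $U_1\cup U_2$ annihilates a subspace of $H^1(F;\bQ)$ of dimension at least three. Hence $\Phi$ preserves $U_1\cup U_2$. The two subspaces have different dimensions, so $\Phi$ preserves each of them. It therefore preserves the three subspaces $\bQ x$, $\bQ y$ and $U_1\otimes U_2$ of $H^2(F;\bQ)$.

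If $m\ge1$, write $\Phi(u)=\varepsilon u+z$ with $\varepsilon\ne0$ and $z\in H^2(\Sigma_2\times\Sigma_3;\bQ)$. The coefficient of $u^m$ in the equation $\Phi(u)^{m+1}=0$ shows that $z=0$. So, for any $m$, comparing components in $\Phi(c)=c$ gives
\[
\Phi(x)=x,\qquad\Phi(y)=y,\qquad\Phi(Q)=Q.
\]

Let $A$ be the contragredient action of $\Phi$ on $L$. The first equation says that $A$ preserves $\beta$. The second says that $\Phi|_H$ is symplectic, and the third that $q\circ A=\Phi|_H\circ q$. Hence $A$ preserves $\alpha$ as well, and so $\det(Av,Aw)=\det(v,w)$ for all $v,w\in L$. It follows that $\det(A(\delta v)-\delta Av,Aw)=0$ for all $w$. Thus $A$ is $\cO$-linear and lies in $\Gamma$.

If $\Phi$ is quasi-unipotent, then the eigenvalues of $A$ on $L\otimes_\bZ\bC$ are roots of unity. They include the eigenvalues of $A$ as an element of $\SL_2(\bC)$. So a power of $A$ is unipotent, and $\chi_0(A)=0$.
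\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{T:main}
For every $n\ge2$ there is a symplectic mapping torus $(Z,p,\eta)$ of dimension $2n+1$, with fibre \eqref{E:fibre} and with $[\eta]$ integral, such that:
\begin{enumerate}
\item $Z$ has a symplectic filling;
\item neither $Z$ nor any of its cyclic covers along $p$ has a fibred filling, with either orientation.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $A\in\Gamma$ with $\chi_0(A)\ne0$. Replacing $A$ by a power, we may assume $(A-1)L\subset10L$. Let $H'\subset H$ be the span of $a_1,b_1,a_2,b_2$. By \eqref{E:q} we have $10H'\subset q(L)\subset H'$. For $v\in H'$, write $10v=q(\ell)$. Then
\[
qAq^{-1}(v)=v+q\big(\tfrac1{10}(A-1)\ell\big)\in H'.
\]
Since $A$ preserves $\alpha$, the map $qAq^{-1}$ is a symplectic automorphism of $H'$. Extend it by the identity on $a_3,b_3$ to an element $A'\in\Sp(H)$. Choose diffeomorphisms $\psi_1$ of $\Sigma_2$ and $\psi_2$ of $\Sigma_3$ with $\psi_{1*}=A$ and $(\psi_2^*)^{-1}=A'$. Then \eqref{E:equivariant} holds.

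Theorem~\ref{T:product} gives a fillable symplectic mapping torus of dimension five, whose monodromy is smoothly isotopic to $(\psi_1\times\psi_2)^k$ and whose fibre class is $Nx+y+Q$. Take the product of this manifold, and of its filling, with $\CP^{n-2}$, equipped with the Fubini--Study form in the class $u$. Then multiply the forms by a positive integer to make $[\eta]$ integral. This gives $Z$ and proves (1).

The class of the fibre is a positive multiple of $c$, and the monodromy $\varphi$ satisfies $r\big((\varphi^*)^{-1}\big)=A^k$. Hence $\chi\big((\varphi^j)^*\big)=-jk\,\chi_0(A)\ne0$ for every integer $j\ne0$. Statement (2) now follows from Lemmas~\ref{L:obstruction} and~\ref{L:stabilizer}.
\end{proof}

\begin{corollary}
In every even dimension at least six there is a closed orientable $b$-symplectic manifold whose singular locus is a connected symplectic mapping torus with no fibred filling.
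\end{corollary}

\begin{proof}
Take the double of the filling in Theorem~\ref{T:main}.
\end{proof}

\begin{remark}
Dehn twists act quasi-unipotently on cohomology. So no non-zero power of the monodromy in Theorem~\ref{T:main} is isotopic to a product of Dehn twists, their inverses and commutators of symplectomorphisms. In particular these manifolds lie outside the classes treated in \cite{FMM,AEO}. The theorem also shows that a homomorphism $\chi$ as in Lemma~\ref{L:obstruction} need not obstruct fillability. A positive answer to Question~\ref{Q:fill} will have to use fillings that are not fibred, and a negative answer will need a different kind of invariant.
\end{remark}

\appendix

\section{Local monodromy}

We prove Lemma~\ref{L:monodromy}. For holomorphic maps of complex manifolds this is the classical monodromy theorem. The point is that its proof by nearby cycles uses complex structures only locally. For the facts about nearby cycles used below, see \cite[Section 4.2]{Dimca}.

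Let $\Delta\subset B$ be a small disc centred at a critical value, containing no other critical value. Let $\Delta^*$ be the punctured disc and $\widetilde\Delta^*$ its universal cover. Let $W_0$ be the central fibre, and consider the maps
\[
i\colon W_0\to f^{-1}(\Delta),\qquad
j\colon f^{-1}(\Delta^*)\times_{\Delta^*}\widetilde\Delta^*\to f^{-1}(\Delta).
\]
The complex of nearby cycles $\Psi=i^{-1}Rj_*\bQ$ is defined purely topologically, and the deck transformation induces an automorphism $T$ of it. The map $f$ is proper, and is a fibre bundle over $\Delta^*$. Hence there is a $T$-equivariant spectral sequence
\begin{equation}\label{E:nearby}
E_2^{a,b}=H^a\big(W_0;\mathcal H^b(\Psi)\big)\ \Longrightarrow\ H^{a+b}(F;\bQ),
\end{equation}
where $T$ acts on the right hand side as the monodromy.

The pair $(\Psi,T)$ is local on $W_0$. Every point of $W_0$ has a neighbourhood in $W$ on which $f$ is holomorphic for some complex structure. At a critical point this is part of Definition~\ref{D:fibred}, and at a regular point it holds by the submersion theorem. On such a neighbourhood the sheaves $\mathcal H^b(\Psi)$ are constructible, and vanish for $b>n$. Their stalks are the cohomology groups of the local Milnor fibres, on which $T$ is quasi-unipotent by the local monodromy theorem. By constructibility, on a smaller neighbourhood a single operator $(T^k-1)^l$, with $k,l\ge1$, annihilates all these stalks.

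Since $W_0$ is compact, we can choose $k$ and $l$ that work everywhere. Then $(T^k-1)^l$ annihilates the sheaves $\mathcal H^b(\Psi)$, and hence the $E_2$ page of \eqref{E:nearby}. It follows that $T^k-1$ is nilpotent on $H^\bullet(F;\bQ)$. \qed

\end{document}
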